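\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conjO}{Conjecture $\mathcal O$}
\newtheorem*{GammaI}{Gamma conjecture I}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\pt}{[pt]}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Gamma conjecture I via the effective cone]{Gamma conjecture I for del Pezzo surfaces via the effective cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Ke, Li and Yang proved Conjecture $\cO$ and Gamma conjecture I for all del Pezzo surfaces. We give short proofs of both results. For Gamma conjecture I, we show that the quantum differential equation preserves the cone of effective cycles in ample directions. This reduces all del Pezzo blow-ups of $\bP^2$ to $\bP^2$ in one step, without mirror symmetry or the quantum Lefschetz principle. Conjecture $\cO$ follows from the Hodge index theorem and Cauchy's bound for the roots of a polynomial.
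\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold with first Chern class $c_1$. Galkin, Golyshev and Iritani \cite{GGI} predicted that the Gamma class of $X$ can be recovered from the growth of Givental's $J$-function. This prediction is Gamma conjecture I, and its formulation rests on a spectral statement, Conjecture $\cO$. The purpose of this paper is to give a simpler proof of the two conjectures in dimension two.

Write $\hat c_1$ for small quantum multiplication by $c_1$ on the even cohomology of $X$, with all quantum variables equal to $1$, and write $\rho$ for its spectral radius. One says that $X$ has \emph{Property $\cO$} if
\begin{enumerate}
\item $\rho$ is an eigenvalue of $\hat c_1$ of algebraic multiplicity one, and
\item each eigenvalue $\lambda$ of modulus $\rho$ satisfies $\lambda^{i_X}=\rho^{i_X}$, where $i_X$ is the Fano index.
\end{enumerate}

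\begin{conjO}
Property $\cO$ holds for all Fano manifolds.
\end{conjO}

The Fano manifolds of dimension two, or del Pezzo surfaces, are $\bP^1\times\bP^1$ and the blow-ups $X_r$ of $\bP^2$ at $r\le 8$ points in general position. The first result that we reprove is the following.

\begin{thm}[Hu--Ke--Li--Yang \cite{HKLY}]\label{thmO}
Conjecture $\cO$ is true for all del Pezzo surfaces.
\end{thm}

Let $J_X(t)$ be the $J$-function along the anticanonical line. Whenever Property $\cO$ holds, the limit
\[
A_X:=\lim_{t\to+\infty}t^{\frac{\dim X}{2}}e^{-\rho t}J_X(t)
\]
exists and is nonzero \cite[Proposition 3.8]{GaIr}. It is called the \emph{principal asymptotic class}. The \emph{Gamma class} is $\hat\Gamma_X=\prod_i\Gamma(1+x_i)$, the product being over the Chern roots of $TX$.

\begin{GammaI}
If $X$ has Property $\cO$, then $\hat\Gamma_X$ is a scalar multiple of $A_X$.
\end{GammaI}

\begin{thm}[Hu--Ke--Li--Yang \cite{HKLY}]\label{thmG}
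Gamma conjecture I is true for all del Pezzo surfaces.
\end{thm}

We obtain somewhat more. The normalized $J$-function tends to $\hat\Gamma_X$ along every ray in $H^2(X,\bR)$ whose direction is ample (Theorem \ref{thmray}). The proof of this does not use Theorem \ref{thmO}.

Both conjectures are known for Grassmannians \cite{GGI}, for all flag varieties \cite{ChLi,Chow}, and for Fano threefolds of Picard rank one \cite{GoZa,GaIr}. Both have counterexamples in higher dimension \cite{GHIKLS}. For del Pezzo surfaces, the spectrum of $\hat c_1$ was studied in \cite{BaMa}, and a mirror-symmetric form of the Gamma conjecture in \cite{FWZ}. To our knowledge \cite{HKLY} contains the only earlier proof of Theorem \ref{thmG} that covers every del Pezzo surface. That proof treats the toric surfaces through their Landau--Ginzburg mirrors. It treats the others by the quantum Lefschetz principle, starting from Gamma conjecture I for projective spaces, for $Gr(2,5)$, and for the orbifolds $\bP(1,1,1,2)$ and $\bP(1,1,2,3)$. It also needs a vanishing theorem for descendant invariants. Theorem \ref{thmO} is obtained there from a generalized Perron--Frobenius theorem and an enumeration of the exceptional curves.

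Our proof of Theorem \ref{thmG} is the same for all $X_r$. It suffices to show that the Poincar\'e pairing $(J_X(t),\alpha)$ is eventually positive whenever $(\hat\Gamma_X,\alpha)>0$. This pairing is one component of a solution $y_\alpha(\tau)$, $\tau\in H^2(X,\bR)$, of the quantum differential equation. The main observation is that a solution which lies in the interior of the cone of effective cycles stays there when $\tau$ moves in an ample direction. So we need only \emph{one} point $\tau$ at which $y_\alpha(\tau)$ is in the interior, and it may lie anywhere. We find it near the limit in which the equation of $X_r$ becomes that of $\bP^2$. Apart from the general formalism of genus zero Gromov--Witten theory, the only enumerative input is Proposition \ref{propGP}.

Several ingredients come from earlier work. The use of positive cycles to study $\hat c_1$ was suggested by Ono (see \cite[Section 3.1]{GaIr}) and carried out for flag varieties in \cite{ChLi}. Linear flows preserving a cone are a classical subject \cite{ScVi}. The limit relating a blow-up to its base goes back to Bayer \cite{Bay}; see also \cite{GySz,Iri,MiXi}. The Mellin--Barnes integral in Lemma \ref{lemlocal} is an elementary instance of the kind of calculation made by Shen and Shoemaker \cite{ShSh}. The work closest to ours is that of Hu, Ke, Li and Su \cite{HKLS}, who travel the opposite way. Taking Theorem \ref{thmG} as input, they carry it from $\tau=0$ towards the same limit, along a path on which they control the rightmost eigenvalue, and deduce Gamma conjecture II. With the invariant cone, no eigenvalue has to be followed. Finally, for Theorem \ref{thmO} we keep the orthogonal splitting of $H^*(X_r)$ used in \cite{HKLY}, and replace the enumeration of curves by one inequality.

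Section 2 collects the standard facts that we use. Section 3 proves the invariance of the cone and computes the limit to $\bP^2$. Theorem \ref{thmO} is proved in Section 4, which depends only on Section 2, and Theorem \ref{thmG} is proved in Section 5.

\section{Preliminaries}

\subsection{Quantum cohomology and the $J$-function}
In this subsection $X$ is $\bP^1$ or a del Pezzo surface. Cohomology has real coefficients, $(\cdot,\cdot)$ is the Poincar\'e pairing, and $\one$ and $\pt$ are the unit and the point class. A class used as an operator acts by cup product. For a curve class $\beta$ we put $|\beta|:=c_1\cdot\beta$. There are finitely many effective classes with a given value of $|\beta|$, and all sums over $\beta$ run over effective classes.

For $\tau\in H^2(X)$, the genus zero Gromov--Witten invariants define a commutative and associative product by the finite sum
\[
(\alpha_1\star_\tau\alpha_2,\alpha_3)=\sum_\beta\langle\alpha_1,\alpha_2,\alpha_3\rangle_\beta\,e^{\tau\cdot\beta}.
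\]
Its multiplication operators are self-adjoint, and $\hat c_1=c_1\star_0$. Define operators $S_\beta$ by $S_0=\id$ and $(S_\beta\alpha,\alpha')=\langle\frac{\alpha}{1-\psi},\alpha'\rangle_\beta$ for $\beta\neq0$, where $\psi$ is the cotangent line class. Set
\[
S(\tau):=\sum_\beta e^{\tau\cdot\beta}S_\beta,\qquad y_\alpha(\tau):=S(\tau)e^{\tau}\alpha\quad(\alpha\in H^*(X)).
\]
These satisfy the \emph{quantum differential equation} (see \cite{Giv} and \cite[Section 10.2]{CoKa}): for all $D\in H^2(X)$,
\begin{equation}\label{QDE}
\partial_Dy_\alpha=D\star_\tau y_\alpha,\qquad\text{that is,}\qquad \partial_DS+SD=(D\star_\tau)S.
\end{equation}
The $J$-function is given by
\begin{equation}\label{defJ}
(\cJ_X(\tau),\alpha)=(y_\alpha(\tau),\one),\qquad J_X(t)=\cJ_X(c_1\log t).
\end{equation}

We recall why the series converges. For $D=c_1$, equation \eqref{QDE} expresses $(|\beta|-\operatorname{ad}c_1)S_\beta$ through the $S_{\beta-\beta'}$ with $1\le|\beta'|\le3$. Since $\operatorname{ad}c_1$ is nilpotent, this recursion determines $S$. It also shows that $\sigma_k:=\sum_{|\beta|=k}\|e^{\tau\cdot\beta}S_\beta\|$ satisfies $\sigma_k\le \frac{\mathrm{const}}{k}(\sigma_{k-1}+\sigma_{k-2}+\sigma_{k-3})$, locally uniformly in $\tau$. Hence $S$ converges absolutely and locally uniformly on $H^2(X,\bC)$.

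\subsection{Del Pezzo surfaces}
The quantum product of $\bP^1\times\bP^1$ is the tensor product of those of its factors. By the recursion above, the same is true of $S$ and of $\cJ$.

Now let $X=X_r$ with $0\le r\le8$. The Gromov--Witten invariants and the ample cone are the same for all del Pezzo surfaces of this type, so we take the $r$ points to be general. Let $H$ be the class of a line, let $E_1,\dots,E_r$ be the exceptional curves of the blow-up, and put $E:=E_1+\dots+E_r$. Then
\[
c_1=3H-E,\qquad c_1^2=(9-r)\pt,\qquad c_2=(3+r)\pt.
\]
We identify $H^*(\bP^2)$ with the span of $\one,H,\pt$, and $H_2(X)$ with $H^2(X)$. For $|\beta|\ge1$, let $N_\beta$ be the genus zero invariant of class $\beta$ with $|\beta|-1$ point insertions.

\begin{prop}[G\"ottsche--Pandharipande {\cite[Sections 3, 4 and 5.1]{GoPa}}]\label{propGP}\leavevmode
\begin{enumerate}
\item $N_\beta\ge0$, and $N_\beta=0$ unless $\beta$ is the class of an irreducible curve.
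\item $N_\beta=1$ if $\beta$ is $E_i$, $H$, $H-E_i$ or $H-E_i-E_j$ with $i\ne j$.
\item For $r\geq3$, the numbers $N_\beta$ are invariant under the reflections $\beta\mapsto\beta+(\beta\cdot\delta)\delta$, where $\delta=E_i-E_{i+1}$ or $\delta=H-E_1-E_2-E_3$.
\end{enumerate}
\end{prop}

For $D\in H^2(X)$ and $\phi\in H^*(X)$, the degree, divisor and fundamental class axioms give
\begin{equation}\label{product}
D\star_\tau\phi=D\phi+\sum_{1\le|\beta|\le3}(D\cdot\beta)N_\beta\,e^{\tau\cdot\beta}P_\beta(\phi),
\end{equation}
where
\[
P_\beta(\phi)=\begin{cases}
(\phi,\beta)\beta,&|\beta|=1,\\
(\phi,\beta)\one+(\phi,\one)\beta,&|\beta|=2,\\
(\phi,\one)\one,&|\beta|=3.
\end{cases}
\]

\section{Main technical results}

Throughout this section $X=X_r$ with $1\le r\le 8$.

\subsection{Invariance of the effective cone}
Let $\cC\subset H^*(X)$ be the closed convex cone generated by $\one$, $\pt$ and the classes of irreducible curves, and let $\cC^\circ$ be its interior. We have $(y,\one)>0$ for every $y\in\cC^\circ$. Since the classes $H\pm E_i$ are effective, we also have
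\begin{equation}\label{interior}
a\one+bH+f\pt\in\cC^\circ\qquad\text{whenever } a,b,f>0.
\end{equation}

\begin{prop}\label{propcone}
If $y_\alpha(\tau)\in\cC^\circ$ and $D\in H^2(X)$ is ample, then $y_\alpha(\tau+D)\in\cC^\circ$.
\end{prop}

\begin{proof}
For $0\le x\le 1$, consider the formula \eqref{product} for $D\star_{\tau+xD}$. The coefficients of the $P_\beta$ are nonnegative and bounded above by some constant $\kappa\geq0$. We claim that
\[
M(x):=(D\star_{\tau+xD})+\kappa\,\id
\]
maps $\cC$ into $\cC$.

Cup product with $D$ preserves $\cC$, and we have $P_\beta(\one)=0$ and $P_\beta(\pt)\in\cC$. Let $C$ be an irreducible curve and suppose that $N_\beta\ne0$. If $C\cdot\beta\ge0$, then $P_\beta(C)\in\cC$. If $C\cdot\beta<0$, then $\beta=C$ by Proposition \ref{propGP}(1). The adjunction inequality $C\cdot C\ge|C|-2$ then forces $|C|=1$ and $C\cdot C=-1$, so $P_\beta(C)=-C$. This single negative term is absorbed by $\kappa C$, which proves the claim.

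By \eqref{QDE}, the function $z(x):=e^{\kappa x}y_\alpha(\tau+xD)$ satisfies $z'=M(x)z$. Therefore
\[
z(1)=z(0)+\sum_{k\ge1}\int_{0\le x_1\le\dots\le x_k\le1}M(x_k)\cdots M(x_1)z(0)\,dx_1\cdots dx_k
\]
lies in $\cC^\circ+\cC=\cC^\circ$.
\end{proof}

\subsection{Degeneration to the projective plane}
We now put $\tau=uH-sE$ and let $s\to+\infty$.

\begin{prop}\label{proplimit}
For every $\alpha\in H^*(X)$ there is a class $\bar\alpha\in H^*(\bP^2)$ such that
\[
(\bar\alpha,\hat\Gamma_{\bP^2})=(\alpha,\hat\Gamma_X)\qquad\text{and}\qquad
\lim_{s\to+\infty}y_\alpha(uH-sE)=y^{\bP^2}_{\bar\alpha}(uH)\quad\text{for all }u\in\bR.
\]
\end{prop}

We first isolate the contribution of the curves $E_i$. For fixed $s$, the operator $S(uH-sE)$ is a convergent power series in $e^u$. Denote its constant term by $R(s)$. An effective class with $H\cdot\beta=0$ is a nonnegative combination of the $E_i$, so $R(s)=\id+O(e^s)$ as $s\to-\infty$. Take constant terms in \eqref{QDE}, using \eqref{product} and Proposition \ref{propGP}. For $D=H$ we find that $R(s)$ commutes with $H$. For $D=-E$ we find that $v(s):=R(s)e^{-sE}\alpha$ satisfies
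\begin{equation}\label{localODE}
v'=-Ev+e^s\sum_{i=1}^r(v,E_i)E_i.
\end{equation}

\begin{lemma}\label{lemlocal}
As $s\to+\infty$, the class $v(s)$ converges to a class $\bar\alpha\in H^*(\bP^2)$ satisfying $(\bar\alpha,\hat\Gamma_{\bP^2})=(\alpha,\hat\Gamma_X)$.
\end{lemma}

\begin{proof}
Put $g(p):=\Gamma(1+p)^2\Gamma(1-p)$ and $\Theta:=\prod_ig(-E_i)$. We have $\log\Gamma(1+p)=-\gamma p+\frac12\zeta(2)p^2+O(p^3)$, with $\gamma$ Euler's constant, and $c_1^2-2c_2=(3-3r)\pt$. Hence
\begin{equation}\label{gammaratio}
\hat\Gamma_X=\exp\big(-\gamma(3H-E)+\tfrac32\zeta(2)(1-r)\pt\big)=\Theta\,\hat\Gamma_{\bP^2}.
\end{equation}

Write $v=a\one+bH+\sum_iv_iE_i+f\pt$. Then \eqref{localODE} reads
\[
a'=b'=0,\qquad v_i'=-a-e^sv_i,\qquad f'=\sum_iv_i.
\]
Letting $s\to-\infty$ gives $a=(\alpha,\pt)$ and $b=(\alpha,H)$. Moreover,
\[
v_i(s)=\exp(-e^s)\Big(\mathrm{const}-a\int_0^s\exp(e^x)\,dx\Big)\longrightarrow0\qquad(s\to+\infty).
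\]

To find the limit of $f$ we construct a conserved quantity. The function $g$ is holomorphic on the strip $|\operatorname{Re}p|\le\frac12$ and decays exponentially there. For $k=0,1,2$ set
\[
w_k(s):=\frac1{2\pi\sqrt{-1}}\int_{\operatorname{Re}p=1/2}g(p)e^{-ps}\frac{dp}{p^{k+1}},
\]
with the line oriented upwards. Then $w_2'=-w_1$, $w_1'=-w_0$, and $w_k\to0$ as $s\to+\infty$. Moving the line to $\operatorname{Re}p=-\frac12$ shows that $w_k$ is the coefficient of $p^k$ in $g(p)e^{-ps}$, plus an integral of size $O(e^{s/2})$. For $k=0$ the latter integral equals $-e^sw_1$, because $g(p-1)/(p-1)=-g(p)/p^2$. Thus $w_1'=e^sw_1-1$.

Let $w:=\one-w_1E-rw_2\pt$. The derivative of
\[
(v,w)=f+w_1\sum_iv_i-raw_2
\]
is
\[
\sum_iv_i+(e^sw_1-1)\sum_iv_i-w_1\Big(ra+e^s\sum_iv_i\Big)+raw_1=0.
\]
As $s\to-\infty$, we have $v=e^{-sE}\alpha+O(s^2e^s)$. Substituting $p=-E_i$ in the Taylor series of $g(p)e^{-ps}$ also gives
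\[
w=\prod_ig(-E_i)e^{sE_i}+O(e^{s/2})=e^{sE}\Theta+O(e^{s/2}).
\]
So the constant $(v,w)$ equals $(\alpha,\Theta)$, and $f\to(\alpha,\Theta)$ as $s\to+\infty$.

We conclude that $v$ converges to $\bar\alpha:=(\alpha,\pt)\one+(\alpha,H)H+(\alpha,\Theta)\pt$. Since $\Theta H=H$ and $\Theta\pt=\pt$, we have $(\bar\alpha,\phi)=(\alpha,\Theta\phi)$ for all $\phi\in H^*(\bP^2)$. Take $\phi=\hat\Gamma_{\bP^2}$ and use \eqref{gammaratio}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplimit}]
Take $\bar\alpha$ from Lemma \ref{lemlocal}, and put $z(u,s):=e^{-uH}y_\alpha(uH-sE)$. Since $R(s)$ commutes with $H$, we have $z(u,s)\to v(s)$ as $u\to-\infty$. By \eqref{QDE} and \eqref{product}, $\partial_uz=B(u,e^{-s})z$, where
\[
B(u,\epsilon):=\sum_{1\le|\beta|\le3}(H\cdot\beta)N_\beta\,e^{(H\cdot\beta)u}\epsilon^{E\cdot\beta}\,e^{-uH}P_\beta\,e^{uH}.
\]
Only irreducible curves other than the $E_i$ contribute to this finite sum. They satisfy $H\cdot\beta\ge1$ and $E_i\cdot\beta\ge0$ for all $i$. So $B$ is a polynomial in $\epsilon$, and its coefficients are integrable near $u=-\infty$. Iterating the integral form of the equation gives $z(u,s)=U(u,e^{-s})v(s)$, where
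\[
U(u,\epsilon):=\id+\sum_{k\ge1}\int_{-\infty<u_1\le\dots\le u_k\le u}B(u_k,\epsilon)\cdots B(u_1,\epsilon)\,du_1\cdots du_k.
\]
By dominated convergence $U$ is continuous in $\epsilon\in[0,1]$. Hence $z(u,s)\to U(u,0)\bar\alpha$ as $s\to+\infty$.

At $\epsilon=0$ only the class $\beta=H$ survives, and $N_H=1$. Thus $B(u,0)$ preserves $H^*(\bP^2)$ and restricts to the corresponding operator for $\bP^2$. The same iteration on $\bP^2$ gives $U(u,0)\bar\alpha=e^{-uH}y^{\bP^2}_{\bar\alpha}(uH)$.
\end{proof}

\section{Conjecture $\cO$ for del Pezzo surfaces}

The characteristic polynomial of $\hat c_1$ is $x^3-27$ for $\bP^2$, which has index $3$. It is $x^2(x^2-16)$ for $\bP^1\times\bP^1$, which has index $2$. Both surfaces therefore have Property $\cO$. Call a root of a polynomial \emph{dominant} if it is positive, simple, and larger than the modulus of every other root. To prove Theorem \ref{thmO}, we show that the characteristic polynomial for $X_r$, $1\le r\le8$, has a dominant root. We use the following classical form of Cauchy's bound.

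\begin{lemma}\label{lemCauchy}
Let $F(x)=x^n-\sum_{k<n}a_kx^k$, where $n\geq 2$, all $a_k\ge0$, and $a_0,a_1>0$. Then $F$ has a dominant root.
\end{lemma}

\begin{proof}
On $(0,\infty)$ the function $F(x)/x^n$ has positive derivative and runs from $-\infty$ to $1$. So $F$ has exactly one positive root $\rho$, and it is simple. Any other root $\lambda$ lies outside $[0,\infty)$, so $|a_0+a_1\lambda|<a_0+a_1|\lambda|$. The triangle inequality gives $F(|\lambda|)<0$, that is, $|\lambda|<\rho$.
\end{proof}

\subsection{Case $X_r$ $(3\le r\le8)$}
Write $\star=\star_0$, $d=9-r$ and $n_k=\sum_{|\beta|=k}N_\beta$. Proposition \ref{propGP} gives $n_1,n_2,n_3>0$. The classes $\delta$ in its part (3) span the orthogonal complement $c_1^\perp\subset H^2(X_r)$, so a divisor class fixed by all those reflections is a multiple of $c_1$. Hence $\sum_{|\beta|=k}N_\beta\beta=\frac{kn_k}{d}c_1$, and \eqref{product} becomes
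\[
c_1\star\one=c_1,\qquad c_1\star c_1=4n_2\one+\frac{n_1}{d}c_1+d\pt,\qquad c_1\star\pt=3n_3\one+\frac{4n_2}{d}c_1.
\]
Thus $\hat c_1$ preserves the span of $\one,c_1,\pt$, and its characteristic polynomial there is
\[
x^3-\frac{n_1}{d}x^2-8n_2x-3dn_3.
\]
By Lemma \ref{lemCauchy} this has a dominant root $\rho$, and clearly $\rho^2>8n_2$.

The orthogonal complement of this span is $c_1^\perp$, which is negative definite by the Hodge index theorem. The self-adjoint operator $\hat c_1$ preserves it and is diagonalizable over $\bR$ on it. Let $D\in c_1^\perp$ be an eigenvector with eigenvalue $\lambda$. By associativity and \eqref{product},
\begin{align*}
\lambda^2(D\cdot D)&=(c_1\star D,c_1\star D)=(c_1\star c_1,D\star D)\\
&=4n_2(D\cdot D)+\frac{n_1}{d}\sum_{|\beta|=1}N_\beta(D\cdot\beta)^2+d\sum_{|\beta|=2}N_\beta(D\cdot\beta)^2\ \ge\ 4n_2(D\cdot D).
\end{align*}
Since $D\cdot D<0$, we get $\lambda^2\le4n_2<\rho^2$. So $\rho$ is dominant on the whole of $H^*(X_r)$.

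\subsection{Case $X_r$ $(r=1,2)$}
The class $H-E$ is nef if $r=1$ and is an irreducible curve if $r=2$. So the class $\beta$ of any irreducible curve, other than $H-E$, satisfies $|\beta|=(2H+(H-E))\cdot\beta\ge2H\cdot\beta$. Consequently only the classes in Proposition \ref{propGP}(2) contribute to \eqref{product}. The span of $\one,H,E,\pt$ is invariant under $\hat c_1$, and the matrices in this basis for $r=1$ and $r=2$ are
\[
\begin{pmatrix}0&2&2&3\\3&0&0&2\\-1&0&-1&-2\\0&3&1&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&4&4&3\\3&1&2&4\\-1&-1&-3&-2\\0&3&2&0\end{pmatrix}.
\]
For $r=2$ there is also the eigenvector $E_1-E_2$, with eigenvalue $-1$. The characteristic polynomials of $\hat c_1$ are thus $F_1$ and $(x+1)^2F_2$, where
\[
F_1=x^4+x^3-8x^2-36x-11,\qquad F_2=x^3+x^2-18x-43.
\]
Lemma \ref{lemCauchy} applies to both of
\begin{align*}
(x^2-x+4)F_1&=x^6-5x^4-24x^3-7x^2-133x-44,\\
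(x^2-x+4)F_2&=x^5-15x^3-21x^2-29x-172.
\end{align*}
The roots of $x^2-x+4$ are non-real and have modulus $2$. So each $F_r$ has a dominant root, and it is larger than $2$. This completes the proof of Theorem \ref{thmO}. \qed

\section{Gamma conjecture I for del Pezzo surfaces}

\subsection{The projective line and plane}
The next lemma is known for all projective spaces \cite{GGI}. We include a direct proof, which uses the concentration of the series near its largest term. Related ideas appear in \cite{Hau,LKH}.

\begin{lemma}\label{lemproj}
Let $Y=\bP^{m-1}$ with $m\in\{2,3\}$, and let $h$ be the hyperplane class. As $u\to+\infty$, we have $(\cJ_Y(uh),\pt)\to+\infty$ and $\cJ_Y(uh)/(\cJ_Y(uh),\pt)\to\hat\Gamma_Y$.
\end{lemma}

\begin{proof}
The quantum powers of $h$ are $h^{\star j}=h^j$ for $j<m$ and $h^{\star m}=e^u\one$. So \eqref{QDE} gives $\partial_u^m\cJ_Y=e^u\cJ_Y$. Solving term by term, with $t=e^{u/m}$ and $\hat\Gamma_Y=\Gamma(1+h)^m$, we obtain
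\[
\cJ_Y(uh)=\hat\Gamma_Y\sum_{n\ge0}\frac{t^{m(n+h)}}{\Gamma(n+1+h)^m},\qquad(\cJ_Y(uh),\pt)=\sum_{n\ge0}\Big(\frac{t^n}{n!}\Big)^m.
\]
The first assertion follows.

Let $\bE$ denote the mean with respect to the probability weights $p_n$ proportional to $(t^n/n!)^m$. Put $\Psi=\Gamma'/\Gamma$ and $\xi_n=m(\log t-\Psi(n+1))$. Since $h^3=0$,
\[
\frac{\cJ_Y(uh)}{(\cJ_Y(uh),\pt)}=\hat\Gamma_Y\,\bE\Big[\one+\xi_nh+\tfrac12\big(\xi_n^2-m\Psi'(n+1)\big)h^2\Big].
\]
With $x_n:=(t/(n+1))^m$, the standard estimates for $\Psi$ give $\xi_n=\log x_n+O(\frac1{n+1})$ and $\Psi'(n+1)=O(\frac1{n+1})$. Each $p_n$ tends to $0$ as $t\to\infty$, so $\bE[\frac1{n+1}]\to0$. It remains to show that $\bE[(\log x_n)^2]\to0$.

The relation $p_nx_n=p_{n+1}$ gives $\bE[x_n]\le1$ and $\bE[(n/t)^m]=1$. By Minkowski's inequality, the latter implies $\bE[x_n^{-1}]\le(1+1/t)^m$. Hence
\[
\bE[(\log x_n)^2]\le\bE[x_n+x_n^{-1}-2]\le(1+1/t)^m-1\longrightarrow0.\qedhere
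\]
\end{proof}

\subsection{Proof of Theorem \ref{thmG}}
We prove the following stronger statement.

\begin{thm}\label{thmray}
Let $X$ be a del Pezzo surface, and let $\tau,\omega\in H^2(X,\bR)$ with $\omega$ ample. Then
\[
\lim_{x\to+\infty}\frac{\cJ_X(\tau+x\omega)}{(\cJ_X(\tau+x\omega),\pt)}=\hat\Gamma_X.
\]
\end{thm}

\begin{proof}
For $\bP^2$ this is Lemma \ref{lemproj}. The same lemma gives it for $\bP^1\times\bP^1$, since $\cJ$ and $\hat\Gamma$ are multiplicative. Let $X=X_r$ with $1\le r\le8$. We claim that
\begin{equation}\label{sign}
(\hat\Gamma_X,\alpha)>0\quad\Longrightarrow\quad(\cJ_X(\tau+x\omega),\alpha)>0\ \text{ for all large }x.
\end{equation}

Given such an $\alpha$, take $\bar\alpha$ as in Proposition \ref{proplimit} and write
\[
y^{\bP^2}_{\bar\alpha}(uH)=a(u)\one+b(u)H+f(u)\pt.
\]
Here $f(u)=(\cJ_{\bP^2}(uH),\bar\alpha)$ and $(\hat\Gamma_{\bP^2},\bar\alpha)>0$, so $f\to+\infty$ as $u\to+\infty$ by Lemma \ref{lemproj}. Equation \eqref{QDE} for $\bP^2$ gives $a'=e^uf$ and $b'=a$, so $a$ and $b$ tend to $+\infty$ as well. Fix $u$ at which all three are positive. By \eqref{interior} and Proposition \ref{proplimit}, we can then fix $s$ so large that $y_\alpha(\tau_0)\in\cC^\circ$ for $\tau_0:=uH-sE$.

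For all large $x$ the class $\tau+x\omega-\tau_0$ is ample, and Proposition \ref{propcone} gives $y_\alpha(\tau+x\omega)\in\cC^\circ$. Pairing with $\one$ and using \eqref{defJ} proves \eqref{sign}.

Now let $\phi\in H^*(X)$ and $\ell_1<(\hat\Gamma_X,\phi)<\ell_2$. Since $(\hat\Gamma_X,\pt)=1$, we may apply \eqref{sign} to the three classes $\pt$, $\phi-\ell_1\pt$ and $\ell_2\pt-\phi$. This yields
\[
\ell_1<\frac{(\cJ_X(\tau+x\omega),\phi)}{(\cJ_X(\tau+x\omega),\pt)}<\ell_2
\]
for all large $x$, and the theorem follows.
\end{proof}

Finally, take $\tau=0$, $\omega=c_1$ and $x=\log t$. By Theorem \ref{thmO} the class $A_X$ is defined and nonzero, and Theorem \ref{thmray} gives
\[
A_X=\lim_{t\to+\infty}\big(te^{-\rho t}J_X(t),\pt\big)\,\frac{J_X(t)}{(J_X(t),\pt)}=(A_X,\pt)\,\hat\Gamma_X.
\]
In particular $(A_X,\pt)\ne0$, and Theorem \ref{thmG} is proved. \qed

\end{document}
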